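\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rset}{\mathcal{R}}

\title{A Short Proof of the Flat Wall Theorem with $t-5$ Apex Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Flat Wall Theorem, a graph with a large enough wall either has a
$K_t$-minor, or has a flat wall of size $w$ once a few vertices are deleted.
Chuzhoy showed that a wall of size $\Theta(t(t+w))$ and $t-5$ deleted vertices
suffice. We give a short proof of her theorem, including its polynomial-time
algorithm, for walls of size $(5t+2)(w+4t)$. A single greedy procedure replaces
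both the packing-or-covering theorem for paths and the subsequent reduction of
the number of deleted vertices. For graphs of maximum degree $D$, the same proof
shows that no deletions are needed in a wall of size
$\Theta(\sqrt{t(t+D)}\,(t+w))$, improving her bound of $\Theta(Dt(t+w))$. Beyond
textbook facts, we use only the Two-Disjoint-Paths Theorem.
\end{abstract}

\section{Introduction}

A wall is a subdivision of a rectangular piece of the hexagonal lattice, and
every graph of large treewidth contains a large one~\cite{RS5}. Informally, a
wall is flat if the part of the graph enclosed by its boundary is planar, up to
pieces attached at no more than three vertices. The Flat Wall Theorem of
Robertson and Seymour~\cite{RS13} provides functions $f$ and $g$ with the
following property. If $G$ has a wall of size $f(w,t)$ and no $K_t$-minor, then
some wall of size $w$ becomes flat after we delete a set $A$ of at most $g(t)$
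vertices, called \emph{apex vertices}.

Giannopoulou and Thilikos~\cite{GT} obtained the optimal value $g(t)=t-5$.
Kawarabayashi, Thomas and Wollan~\cite{KTW} gave an elementary proof with
$f=O(t^{24}(t^2+w))$ and $g=O(t^{24})$. Chuzhoy~\cite{Chu} achieved
$f=O(t(t+w))$ together with $g=t-5$. More recently, Gorsky, Seweryn and
Wiederrecht~\cite{GSW} gave a simplified proof of a version for meshes, with the
weaker bounds $f=100t^3(w+2t+2)$ and $g<16t^3$.

In this paper we give a short proof of Chuzhoy's theorem, with
$f(w,t)=(5t+2)(w+4t)$ and $g(t)=t-5$. As in her theorem, the clique minor is
grasped by the given wall, the flat wall is a sub-wall of it, and one of the two
is found in polynomial time. Her theorem on bounded-degree graphs follows, with a
better bound, by changing one parameter.

We now describe the proof and compare it with the earlier ones. The proofs
in~\cite{KTW,Chu,GSW} rest on a packing-or-covering theorem: either many disjoint
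paths jump between distant parts of the wall, or few vertices destroy most such
jumps. The resulting set has far more than $t-5$ vertices, and \cite{KTW,Chu}
shrink it by a second argument. We use neither step, because we never ask for
disjoint jumps. We divide the wall into $O(t^2)$ blocks and add jumps one at a
time, each from a new block, and a jump is allowed to \emph{end on an earlier
jump}. A vertex at which $2t$ jumps end is put into $A$ and avoided from then on.
There are three ways to stop.
\begin{enumerate}
\item If $A$ reaches $t-4$ vertices, then their jumps give a $K_t$-minor.
\item If we collect $24t^2$ jumps, then the jumps and a part of the wall contain
a tree of degree $O(t)$ with leaves in many blocks. Cutting this tree into pieces
gives a $K_t$-minor.
\item If no jump is left, then many blocks have none. Either they all contain
crosses, which gives a $K_t$-minor, or one of them contains a flat wall.
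\end{enumerate}
Short jumps need no case of their own.

Our treatment of the wall itself follows Chuzhoy~\cite{Chu}. From her paper we
take the snake-like chain of blocks with cores, the routing of $t$ paths through
labeled vertices, the use of crosses as transpositions, the construction of $K_t$
from $t-4$ vertices with $2t$ paths each, and the redrawing step in
Lemma~\ref{lem:flat}. Our second case merges three devices that she uses
separately: joining the ends of jumps through an unused part of the wall, cutting
a tree of bounded degree, and grouping stars. Stopping a path where it meets an
earlier one also occurs in the proof of~\cite[Lemma~2.1]{KTW}. What we add is the
greedy procedure, whose degree bound makes the tree argument available in
arbitrary graphs, and a shorter verification of flatness, based on Thomassen's
form~\cite{Tho} of the Two-Disjoint-Paths Theorem. All borrowed steps are proved
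here.

\paragraph{Organization}
Section~\ref{sec:prelim} contains the definitions and the formal statement.
Section~\ref{sec:cut} cuts the wall into blocks and routes paths through them.
Section~\ref{sec:cores} handles blocks without jumps. The greedy procedure and
its analysis are in Section~\ref{sec:proof}.

\section{Preliminaries and Statement of the Main Theorem}\label{sec:prelim}

Graphs are finite and simple. If $H$ is a subgraph or a vertex set, then
$G\setminus H$ is obtained from $G$ by deleting the vertices of $H$.

\subsection{Walls and Minors}

Take the grid with vertices $v(i,j)$, where $1\le i\le r$ and $1\le j\le 2r$.
Keep the vertical edge $v(i,j)v(i+1,j)$ only when $i\equiv j\pmod 2$, and remove
the two vertices of degree $1$. This is the \emph{elementary wall of size $r$}.
Its \emph{rows} are its $r$ horizontal paths. Its $j$th \emph{column} is the
shortest path from the first row to the last that uses only vertices
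$v(\cdot,2j-1)$ and $v(\cdot,2j)$. The first and last rows and columns form a
cycle, the \emph{boundary}. The \emph{corners} are the ends of the first and last
rows, and the \emph{pegs} are the vertices of degree $2$.

A \emph{wall of size $r$} is a subdivision of this graph, and inherits all these
notions. A \emph{sub-wall} of $W$ is a wall whose rows and columns are subpaths of
rows and columns of $W$, respectively. Any $w\ge2$ consecutive rows and $w$
consecutive columns span a sub-wall of size $w$. We take its pegs from the
corresponding sub-wall of the elementary wall.

A \emph{model of $K_t$} consists of $t$ disjoint connected vertex sets, the
\emph{branch sets}, every two of which are joined by an edge. It is
\emph{grasped} by $W$ if each branch set meets at least $t$ rows or at least $t$
columns of $W$.

\subsection{Crosses and Flat Walls}

A \emph{separation} of $G$ is a pair $(X,Y)$ of edge-disjoint subgraphs whose
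union is $G$. Let $Z$ be a cyclically ordered set of vertices of a graph $H$. A
\emph{$Z$-cross} is a pair of disjoint paths whose four ends lie in $Z$ and
alternate in its order.

Suppose that $(X,Y)$ is a separation of $H$ with $Z\subseteq V(Y)$, and that $X$
and $Y$ share at most three vertices, all in one component of $X$. An
\emph{elementary $Z$-reduction} replaces $H$ by $Y$, with the shared vertices made
pairwise adjacent. We call $H$ \emph{$Z$-flat} if a sequence of such reductions
leads to a graph that can be drawn in a disc with $Z$ on the boundary, in the
given order.

\begin{definition}\label{def:flat}
A wall $W\subseteq G$ with boundary $C$ is \emph{flat in $G$} if $G$ has a
separation $(X,Y)$ such that $W\subseteq Y$, the set $Z=V(X)\cap V(Y)$ lies on $C$
and contains the pegs of $W$, and $Y$ is $Z$-flat when $Z$ is ordered along $C$.
\end{definition}

This is the definition in~\cite[Section~1]{Chu}. It allows an edge with both ends
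in $Z$ to belong to $X$. The formulation in~\cite{KTW}, repeated
in~\cite[Section~2]{Chu}, has the induced subgraph $G[V(Y)]$ in place of $Y$.
Arnon~\cite{Arn} showed that the Flat Wall Theorem is false if that formulation is
taken literally, because of precisely these edges. Apart from such edges, our
graph $Y$ will be induced.

We need the Two-Disjoint-Paths Theorem~\cite{Jung,RS9,Sey,Shi,Tho} in the
following standard forms. For (a) see~\cite{RS9} or the appendix of~\cite{KTW};
for (b) see~\cite{Tho}, or~\cite{HP} for a recent proof; and for (c)
see~\cite{Shi}.

\begin{theorem}\label{thm:two}
Let $H$ be a graph.
\begin{enumerate}
\item[(a)] If $H$ has no $Z$-cross, then $H$ is $Z$-flat.
\item[(b)] Let $a,b,c,d$ be distinct vertices, and let $H$ be edge-maximal with no
$(a,b,c,d)$-cross. Then there is a plane graph $\Pi$, with outer cycle $abcd$ and
all inner faces triangles, from which $H$ is obtained as follows: for each inner
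face $\phi$, add a new, possibly empty clique $Q_\phi$, and join all its vertices
to the three vertices of $\phi$.
\item[(c)] In polynomial time one can find an $(a,b,c,d)$-cross or determine that
there is none.
\end{enumerate}
\end{theorem}

\subsection{Statement of the Main Theorem}

\begin{theorem}\label{thm:main}
Let $w,t\ge 2$ and $\Delta\ge 2t$ be integers, and let
$n=\lceil\sqrt{13t^2+6t\Delta}\,\rceil$. Given a graph $G$ and a wall
$W\subseteq G$ of size $R\ge(n+2)(w+4t)$, one can find, in time polynomial in
$|V(G)|$, either
\begin{itemize}
\item a model of $K_t$ grasped by $W$; or
\item a set $A$ of at most $t-5$ vertices, each of degree at least $\Delta$ in
$G$, and a sub-wall of $W$ of size $w$ that avoids $A$ and is flat in
$G\setminus A$.
\end{itemize}
\end{theorem}

For $\Delta=2t$ the condition reads $R\ge(5t+2)(w+4t)$. This implies the main
theorem of~\cite{Chu}, where
$R=\big(2+\big\lceil\sqrt{250t(t-1)+200}\,\big\rceil\big)(w+4t)$. If $G$ has
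maximum degree $D$, then the choice $\Delta=\max\{2t,D+1\}$ forces $A=\emptyset$,
and a wall of size $O(\sqrt{t(t+D)}\,(w+t))$ suffices.

From now on we fix the data of Theorem~\ref{thm:main}, and we write $h=w+4t$ and
$T=\binom t2$.

\section{Cutting the Wall}\label{sec:cut}

\subsection{Blocks, Boxes and Cores}

Partition $V(W)$ into \emph{tiles} as follows. Tile $(i,j)$ receives $v(i,2j-1)$
and $v(i,2j)$, where present, and the vertices that subdivide an edge all go to
the tile of one of its ends. Tile $(i,j)$ is connected and meets the $j$th column
of $W$. Contracting the tiles gives the $(R\times R)$-grid.

Keep the first $nh$ rows and the first $n(w+2t)+2h$ columns of this grid. The
first $h$ and the last $h$ of these columns are the \emph{margins}. Cut the part
between them into $n$ horizontal strips of height $h$. For $1\le j<n$, connect
strips $j$ and $j+1$ by $h$ nested U-shaped paths, lying in the right margin if
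$j$ is odd and in the left margin otherwise. The $k$th path leads from the $k$th
last row of strip $j$ to the $k$th row of strip $j+1$, through the $k$th nearest
column of the margin. Merge the tiles of each such path into a single tile, and
discard the other tiles of the margins.

The tiles now form a long grid $\Gamma$ with $h$ rows. It consists of the strips,
every second one turned by $180^\circ$, with one column of merged tiles between
consecutive strips. Let $S$ be the subgraph of $W$ induced by the tiles of
$\Gamma$. We identify a subgraph of $\Gamma$ with the union of its tiles, so that
disjoint paths of $\Gamma$ are disjoint connected subsets of $S$. The words left,
right, top and bottom will refer to $\Gamma$.

Cut each strip into $n$ \emph{blocks} of $w+2t$ columns. Number the blocks
$B_0,\dots,B_{N+1}$ from left to right, where $N=n^2-2$. The first $t$ rows of
$\Gamma$ are the \emph{top rows}, the last $t$ are the \emph{bottom rows}, and the
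others are the \emph{middle rows}. For $1\le i\le N$ we define two subgraphs.
\begin{itemize}
\item The \emph{box} $M_i$ is the subgraph of $S$ induced by the tiles of $B_i$ in
the middle rows.
\item The \emph{core} $W_i\subseteq M_i$ is the sub-wall of $W$ of size $w$ spanned
by the rows and columns that correspond to rows $2t+1,\dots,2t+w$ and columns
$t+1,\dots,t+w$ of $B_i$.
\end{itemize}

A path of $\Gamma$ that traverses a block from left to right meets more than $t$
columns of $W$. Every branch set constructed below contains such a path, so
\emph{all our models are grasped by $W$}.

\subsection{Routing Through the Blocks}

\begin{claim}\label{cl:link}
In a grid with at least $t$ columns, any $t$ vertices of the first column can be
joined to any $t$ vertices of the last column by $t$ disjoint paths that preserve
the top-to-bottom order.
\end{claim}

\begin{proof}
A set of fewer than $t$ vertices misses some column, and for each of the two given
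sets it misses some row through that set. So it does not separate them, and
Menger's theorem gives the paths. They preserve the order by planarity.
\end{proof}

\begin{lemma}\label{lem:route}
Let $\Gamma'$ be either $\Gamma$, or $\Gamma$ without its bottom rows, and let
$\rset$ be a set of $t$ rows of $\Gamma'$. Let $I\subseteq\{1,\dots,N\}$, and for
each $i\in I$ let $x_i$ be a vertex of $W_i$ with a label in $\{1,\dots,t\}$. Then
$\Gamma'$ has disjoint paths $L_1,\dots,L_t$ from its first column to its last,
such that $L_k$ contains every $x_i$ with label $k$, and coincides with the $k$th
row of $\rset$ outside the blocks $B_i$, $i\in I$.
\end{lemma}

\begin{proof}
Let $x_i$ have label $k$ and lie in row $r$ of $\Gamma$, so that $2t<r\le 2t+w$.
Traverse the $w$ central columns of $B_i$ along rows $r-k+1,\dots,r-k+t$. These
are middle rows, and the $k$th of them contains $x_i$. Connect them to $\rset$ by
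applying Claim~\ref{cl:link} in $\Gamma'$ to the first $t$ and to the last $t$
columns of $B_i$. Do this for every $i\in I$.
\end{proof}

\begin{observation}\label{obs:k4}
Let $L_1,\dots,L_4$ be disjoint paths from the first column of $\Gamma$ to the
last, which in $B_0$ and $B_{N+1}$ coincide with four rows, in this order from the
top. Fix three columns of $B_0$ and one of $B_{N+1}$. We can obtain a model of
$K_4$ by shortening the paths inside these two blocks, and adding segments of the
four columns that lie between $L_1$ and $L_4$.
\end{observation}

\begin{proof}
Let the columns be $C_1,\dots,C_4$ from left to right. Start $L_2$ at $C_3$. Start
$L_3$ at $C_2$, and end it just before $C_4$. Now $C_3$ connects $L_k$ to
$L_{k+1}$ for $k=1,2,3$, while $C_2$ connects $L_1$ to $L_3$, $C_1$ connects $L_1$
to $L_4$, and $C_4$ connects $L_2$ to $L_4$.
\end{proof}

\section{Crosses and Flat Cores}\label{sec:cores}

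In this section we assume that $w\ge3$. Extend the first and last rows of $W_i$
along the rows of $W$, as far as they stay in $M_i$. Call the four ends
$a_i,b_i,c_i,d_i$, clockwise from the top left. The following facts can be read
off the elementary wall.
\begin{enumerate}
\item[(W1)] The four extensions, which we call \emph{legs}, are disjoint paths from
$a_i,b_i,c_i,d_i\in M_i\setminus W_i$ to the corresponding corners of $W_i$, and
they meet $W_i$ only there.
\item[(W2)] The graph $M_i\setminus W_i$ is connected and contains a neighbor of
every peg of $W_i$.
\item[(W3)] Deleting the boundary from $W_i$ leaves a connected graph. It contains
an end of every non-boundary edge of $W_i$, and it is adjacent to inner vertices
of both the first and the last row of $W_i$.
\end{enumerate}

\subsection{Many Crosses}

\begin{lemma}\label{lem:crosses}
Suppose that for $2T$ indices $i$ we are given pairwise disjoint connected
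subgraphs $H_i$ of $G$, such that $V(H_i)\cap V(S)=V(M_i)$ and $H_i$ contains an
$(a_i,b_i,c_i,d_i)$-cross. Then $G$ has a model of $K_t$ grasped by $W$.
\end{lemma}

\begin{proof}
Retain every second one of these blocks. This leaves $T$ blocks, no two of them
consecutive. Fix a sequence of $T$ transpositions of adjacent positions that
reverses a list of $t$ items, so that every two items are exchanged at some step.
Assign the transpositions to the retained blocks from left to right.

If $B_i$ is assigned the transposition $(k,k+1)$, we pass through it along the
first $k-1$ rows, the two paths of the cross in $H_i$, and the last $t-k-1$ rows.
These $t$ routes are disjoint. On both sides of the block, the ends of the cross
are adjacent to the next tiles of rows $2t+1$ and $2t+w$. So the routes in
positions $k$ and $k+1$ trade places, and the others keep theirs.

Connect the routes of successive retained blocks by Claim~\ref{cl:link}, and
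extend those of the first retained block to the left, along their rows, through
$B_0$. We obtain $t$ disjoint connected sets. Every two of them contain the two
paths of the cross in some $H_i$, and no other set meets this $H_i$. As $H_i$ is
connected, we can enlarge one of the two inside $H_i$ until they are adjacent.
\end{proof}

\subsection{A Core Without a Cross}

\begin{lemma}\label{lem:flat}
Let $H\supseteq M_i$ be an induced subgraph of a graph $G'$, such that every vertex
of $H$ with a neighbor in $G'\setminus H$ belongs to $M_i\setminus W_i$. If $H$ has
no $(a_i,b_i,c_i,d_i)$-cross, then $W_i$ is flat in $G'$.
\end{lemma}

\begin{proof}
We write $a,b,c,d$ for $a_i,b_i,c_i,d_i$, and $a',b',c',d'$ for the corresponding
corners of $W_i$. Let $C$ be the boundary of $W_i$, and let $J=W_i\setminus C$.
Add edges to $H$ to get an edge-maximal graph $H^+$ with no $(a,b,c,d)$-cross. Let
$O$ be the vertex set of the component of $H^+\setminus C$ that contains
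$M_i\setminus W_i$. Let $Z\subseteq V(C)$ be the set of vertices outside $O$ that
have a neighbor in $O$ in the graph $H^+$. By (W2), $Z$ contains the pegs.

\emph{Step 1: $O$ is disjoint from $J$.}
Otherwise $H^+\setminus C$ has a path from $J$ to a leg. Take a shortest such path
$P$; by symmetry it ends on the leg of $a$. Let $C'$ be the arc of $C$ from $b'$
through $a'$ to $d'$. Together with the legs of $b$ and $d$, it forms a path from
$b$ to $d$. This path is disjoint from the union of $P$, $J$, $C\setminus C'$, the
leg of $c$, and the leg of $a$ without $a'$. By (W3), that union induces a
connected graph, and it contains $a$ and $c$. So $H^+$ has a cross, a
contradiction.

\emph{Step 2: the separation.}
Obtain $Y$ from $H\setminus O$ by deleting the edges that have both ends in $Z$
and are not edges of $C$. By Step~1 and (W3), $W_i\subseteq Y$. Since $Y$ avoids
$M_i\setminus W_i$, all edges of $G'$ at vertices of $Y$ belong to $H$. Hence all
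edges of $G'$ at vertices of $Y\setminus Z$ belong to $Y$. So $G'$ has a
separation $(X,Y)$ with $V(X)\cap V(Y)=Z$. By Theorem~\ref{thm:two}(a), it remains
to show that $Y$ has no $Z$-cross.

\emph{Step 3: a plane graph that contains $Z$.}
Let $\Pi$ and the cliques $Q_\phi$ describe $H^+$ as in Theorem~\ref{thm:two}(b).
Call an inner face $\phi$ \emph{exposed} if the clique $V(\phi)\cup Q_\phi$ meets
$O$. In that case the clique lies in $O\cup Z$. Moreover, some vertex $o_\phi$ of
$\phi$ itself is in $O$, since $O$ is connected and contains $a\in V(\Pi)$. If
$\phi$ is not exposed, then $Q_\phi$ avoids $Z$.

Suppose that $\phi$ is exposed and that $Q_\phi$ meets $C$. The cycle $C$ does not
lie within $V(\phi)\cup Q_\phi$, for then all four legs would meet $V(\phi)$. It
also avoids $o_\phi$. Therefore its vertices in $Q_\phi$ form the interior of a
single arc of $C$, which joins the other two vertices of $\phi$. Draw this arc
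inside $\phi$, and join its inner vertices to $o_\phi$. Doing so for all such faces
extends $\Pi$ to a plane graph $\Pi'$. Every vertex of $Z$ belongs to $\Pi'$, and
is adjacent there to the set $O'=O\cap V(\Pi)$.

Whenever a path of $H^+$ enters and leaves a clique $Q_\phi$, we can shortcut it
by an edge of $\phi$. This shows that $O'$ is connected in $\Pi$. It also shows
that \emph{every path of $Y$ with ends in $Z$ can be shortcut to a path of
$\Pi'\setminus O'$ with the same ends}. Indeed, we shortcut at the faces that are
not exposed. If $\phi$ is exposed, then an edge of $Y$ that meets $Q_\phi$ has both
ends in $Z$, so it is an edge of $C$ and has been drawn.

\emph{Step 4: $Y$ has no $Z$-cross.}
Suppose that it has one. Its four ends can be split into two pairs in three ways,
and each way is realized by two disjoint paths of $Y$: one by the cross, and the
other two by arcs of $C$. By Step~3, all three are realized in $\Pi'\setminus O'$.
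Contract $O'$ to a single vertex $o$ in the plane, and keep one edge from $o$ to
each of the four ends. One of the three pairings alternates around $o$. Its two
paths extend to two cycles that cross at $o$ and meet nowhere else, which is
impossible in the plane.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

If $t\le4$, we apply Observation~\ref{obs:k4} to four rows of $\Gamma$ and are
done. So let $t\ge5$. A wall of size $2$ is a cycle, and it is flat: take $Y$ to be
the cycle and $Z=V(Y)$. So we also assume that $w\ge3$. Put $q=6t(2t+\Delta)$, and
note that $n^2\ge q+t^2$.

We maintain a graph $F\subseteq G$ and a vertex set $A$. Initially $F=S$,
$A=\emptyset$, and the blocks $B_1,\dots,B_N$ are \emph{unused}. A \emph{jump from
$B_i$} is a path in $G\setminus A$ that starts in $W_i$, ends in $F\setminus M_i$,
and has no inner vertex in $F$. We repeat the following step as long as
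$|A|\le t-5$, fewer than $q$ blocks are used, and some unused block has a jump.
\begin{quote}
Choose an unused block $B_i$ and a jump $P_i$ from it, with first vertex $x_i$ and
last vertex $y_i$. Add $P_i$ to $F$, and declare $B_i$ used. If $y_i$ is now the
last vertex of $\Delta$ chosen jumps, add it to $A$.
\end{quote}

From now on, $F$ and $A$ have their final values. The interiors of the chosen
jumps are disjoint from each other and from $S$. In particular, jumps with the
same last vertex reach it from different neighbors, so the vertices of $A$ have
degree at least $\Delta$ in $G$. On the other hand, a vertex has degree at most $3$
when it first appears in $F$. After that, it is the first vertex of at most one
jump and the last vertex of at most $\Delta$. Hence
\begin{equation}\label{eq:deg}
\text{$F$ has maximum degree at most $\Delta+4$.}
\end{equation}
There is one case for each reason to stop.

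\paragraph{Case 1: $|A|=t-4$.}
Write $A=\{u_5,\dots,u_t\}$. Call a jump $P_i$ \emph{clean} if $A$ meets neither
$B_i$ nor the interior of $P_i$. At most $|A|$ jumps are not clean. As
$\Delta\ge2t$, we can select, for each $k\ge5$, exactly $t$ clean jumps that end at
$u_k$, and label their first vertices $1,\dots,t$. Choose a set $\rset$ of $t$ rows
of $\Gamma$ that avoid $A$, and apply Lemma~\ref{lem:route} with $\Gamma'=\Gamma$
to the labeled vertices. The resulting paths $L_1,\dots,L_t$ avoid $A$ and the
interiors of all jumps.

For each $k\ge5$, add to $L_k$ the $t$ selected jumps that end at $u_k$, without
their first vertices. The sets stay disjoint and connected, and each enlarged set
is adjacent to all the other paths. Finally, make $L_1,\dots,L_4$ pairwise adjacent
by Observation~\ref{obs:k4}, using columns that avoid $A$. This gives a model of
$K_t$.

\paragraph{Case 2: $q$ blocks are used.}
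By the symmetry between top and bottom, we may assume that $y_i$ lies outside the
top rows for at least $q/2$ of the used indices $i$. Form a graph on these indices
by joining $i$ to $j$ whenever $y_i\in M_j$. It has no loops, and none of its
subgraphs has more edges than vertices. So it can be $3$-colored greedily, and it
has an independent set $I$ with $|I|\ge q/6=t(2t+\Delta)$. Let $U$ be the union of
the top rows and the boxes $M_i$ with $i\in I$. Then every jump $P_i$ has an end
outside $U$, namely $y_i$ if $i\in I$, and $x_i$ otherwise.

The graph $S\setminus U$ is connected, since each of its tiles can reach the bottom
rows along its column. Now add the paths $P_i\setminus U$ in the order in which
they were chosen. Each of them contains a vertex that is already present, so
$F\setminus U$ is connected. Call the vertices $x_i$ with $i\in I$
\emph{terminals}. Take a rooted spanning tree of $F\setminus U$, and attach each
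terminal $x_i$ to it as a leaf, by the first edge of $P_i$.

As long as the tree has two terminals, we can cut off a \emph{piece}: take a
deepest vertex with at least two terminals below it, and remove the subtree rooted
there. By~\eqref{eq:deg}, a piece has between $2$ and $\Delta+4$ terminals. Its
\emph{value} is its number of terminals minus one. We perform $t$ rounds, and in
each round we cut off pieces until their total value is at least $t-1$. Before its
last cut, a round has collected value at most $t-2$, and hence at most $2(t-2)$
terminals. So a round consumes at most $2(t-2)+\Delta+4=2t+\Delta$ terminals. Since
$|I|\ge t(2t+\Delta)$, all $t$ rounds can be completed.

In each piece of round $k$, give one terminal the label $k$. At least $t-1$
terminals of this round remain, and we label them so that every other label
occurs. Label the terminals outside the pieces arbitrarily. Apply
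Lemma~\ref{lem:route}, where $\Gamma'$ is $\Gamma$ without its bottom rows, and
$\rset$ consists of the top rows. The resulting paths $L_1,\dots,L_t$ lie in $U$.
The pieces without their terminals are disjoint connected sets outside $U$. Add
those of round $k$ to $L_k$. Each of them is adjacent to $L_k$, and together they
are adjacent to all the other paths. This gives a model of $K_t$.

\paragraph{Case 3: neither of the above.}
Now $|A|\le t-5$, fewer than $q$ blocks are used, and no unused block has a jump.
The number of unused blocks that avoid $A$ is at least
$N-(q-1)-(t-5)\ge t^2-t=2T$. For each such block $B_i$, let $H_i$ be the subgraph
of $G$ induced by $M_i$ and all components of $G\setminus(A\cup V(S))$ that have a
neighbor in $W_i$. It is connected and avoids $A$.

No path in $G\setminus A$ leads from $W_i$ to $S\setminus M_i$ without inner
vertices in $S$. Indeed, following such a path until it first returns to $F$ would
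give a jump from $B_i$. Therefore neither $W_i$ nor any of the added components has
a neighbor in $G\setminus A$ outside $H_i$, and their neighbors in $S\setminus A$
all lie in $M_i$. In particular, the graphs $H_i$ are pairwise disjoint. If each of
them has an $(a_i,b_i,c_i,d_i)$-cross, then Lemma~\ref{lem:crosses} gives a model
of $K_t$. If some $H_i$ has none, then $W_i$ is flat in $G\setminus A$ by
Lemma~\ref{lem:flat}, and we return $A$ and $W_i$.

\paragraph{Running time}
The procedure makes at most $q\le|V(G)|$ steps, and a jump from a given block is
found by a graph search. Case~3 makes at most $N$ calls to
Theorem~\ref{thm:two}(c). The models are built by graph searches, greedy choices
and Menger's theorem. So the algorithm runs in polynomial time, and
Theorem~\ref{thm:main} follows. \qed

\end{document}
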